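# Coarse-graining of non-reversible stochastic differential equations: a short proof of the relative entropy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartmann, Neureither and Sharma bounded the error made when a nonlinear function of a non-reversible diffusion is replaced by an effective dynamics built from conditional expectations. Their bound is in relative entropy and is uniform in time. We give a short proof of it from one integration by parts, Itô's formula along the stationary process, and the variational formula for entropy. No time-dependent density is differentiated. The same argument covers linear maps, nonlinear maps and slow–fast systems. It also divides the constant by four, and an Ornstein–Uhlenbeck example shows that this factor is optimal.

## 1 Introduction

In a large stochastic model one often cares about only a few observables $\xi(Z_t)$ of the state $Z_t$. These rarely form a Markov process, because their drift and diffusion depend on the discarded variables. Averaging both coefficients over the level sets of $\xi$, with respect to the invariant measure $\mu$, gives a closed equation called the *effective dynamics*.

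Hartmann, Neureither and Sharma [HNS] showed that the relative entropy between the law of $\xi(Z_t)$ and the effective law is controlled by the entropy that the full system has lost up to time $t$. Their theorem allows non-reversible dynamics, variable diffusion and nonlinear vector-valued $\xi$. This article gives a simpler proof in the same generality.

### 1.1 Key observations

The mechanism is visible in the opening example of [HNS], taken without scale separation:

$$
dX_t=(-X_t+\omega Y_t)\,dt+\sqrt2\,dW^1_t,\qquad dY_t=(-Y_t-\omega X_t)\,dt+\sqrt2\,dW^2_t. \tag{1.1}
$$

Here $\mu$ is the standard Gaussian. For $\xi(x,y)=x$ the effective generator is $\bar L=-x\partial_x+\partial_x^2$. On a function $\phi(x)$ it differs from the full generator $L$ by $\omega y\phi'(x)$. Integrating by parts in $y$, we find for test functions $\phi(x)$ and $h(x,y)$

$$
\int (L\phi-\bar L\phi)\,e^h d\mu=\omega\int \phi'\,\partial_yh\;e^hd\mu\le\int\Big(|\phi'|^2+\frac{\omega^2}{4}|\nabla h|^2\Big)e^hd\mu. \tag{1.2}
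$$

The two squares on the right are those produced when the generators act on exponentials:

$$
e^{-\phi}\bar Le^{\phi}=\bar L\phi+|\phi'|^2,\qquad e^{-h}Le^h=Lh+|\nabla h|^2 .
$$

Exponential integrals are dual to relative entropies. So if $\phi$ and $h$ are evolved suitably backwards in time, the static inequality (1.2) becomes an inequality between two entropies, and this is the theorem.

### 1.2 Relevant previous works

Legoll and Lelièvre [LL] proved the estimate for overdamped Langevin dynamics and scalar $\xi$. Duong, Lamacz, Peletier, Schlichting and Sharma [DLPSS] treated vector-valued $\xi$, and their reversible result already has the factor $1/4$.

The general proof in [HNS] combines a transport estimate on the level sets with four further ingredients:

1. Gyöngy's projected dynamics [Gy], which gives a Fokker–Planck equation for the law of $\xi(Z_t)$.
2. The theorem of Bogachev, Röckner and Shaposhnikov [BRS] comparing two Fokker–Planck equations in entropy.
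3. Differentiation of integrals over level sets, applied to two marginals and two averaged diffusion matrices.
4. The entropy-dissipation identity, whose justification takes additional work (see [FJ]).

Later work concerns Markov chains [HS] and the relation to Gyöngy's method and averaging [DHO]. Blassel [Bl] uses backward semigroups to obtain total variation bounds for killed finite chains. We know of no earlier proof of the theorem of [HNS] that avoids ingredients 1–4.

Several of our tools are borrowed.

- The level-set estimate (A.4) and the splitting of the gradient into tangential and normal parts come from [LL]. Identity (A.3) is a weak form of one in [HNS, Appendix B], obtained here differently.
- Coarse-graining by inserting test functions $\phi\circ\xi$ into a dual formula is the method of [DLPS].
- Taking the logarithm of a backward solution is Fleming's transformation [Fl].
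- Step 2 of our proof is related to the monotonicity argument of [BGL1] and the Feynman–Kac bounds of [GLWY]. Dualising several entropies at once is familiar from [CC].

### 1.3 Main results, novelty and outline

Let $\rho_t$, $\hat\rho_t$ and $\eta_t$ be the laws of $Z_t$, of $\xi(Z_t)$ and of the effective dynamics. Theorem 2.3 states that

$$
\mathcal H(\hat\rho_t|\eta_t)+C\,\mathcal H(\rho_t|\mu)\le \mathcal H(\hat\rho_0|\eta_0)+C\,\mathcal H(\rho_0|\mu)
$$

with an explicit constant $C$. It contains all three forms of the time-marginal entropy estimate in [HNS], namely Theorems 2.4 and 2.11 and Proposition 3.2. The Wasserstein and path-space bounds of that paper are separate results with different hypotheses and are not treated here.

**Novelty.** Ingredients 1, 2 and 4 are replaced together by the monotonicity of a single integral $\int e^{h_s}d\mu$, where $h_s$ is an explicit bounded function. Ingredient 3 is replaced by the product rule in $\mathbb R^n$. The laws $\rho_t$, $\hat\rho_t$ and $\eta_t$ are only ever integrated against bounded functions, so their regularity plays no role.

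**Organisation of the article.** Section 2 gives the setting and the theorem, Section 3 applies it to slow–fast systems, and Section 4 comments on the hypotheses. Appendix A contains the proof, and Appendix B supplies two routine technical lemmas.

## 2 Quantitative estimates

Consider a coarse-graining (CG) map $\xi:\mathbb R^n\to\mathbb R^k$ and the equation

$$
dZ_t=f(Z_t)\,dt+\sqrt2\,\sigma(Z_t)\,dW_t \tag{2.1}
$$

in $\mathbb R^n$. Put $\gamma=\sigma\sigma^T$. The generator is $L=f\cdot\nabla+\gamma:\nabla^2$, the semigroup is $P_t$, and $\rho_t=\operatorname{law}(Z_t)$.

**Assumption 2.1.**

1. *(Dynamics)* $f$ and $\sigma$ are smooth, $\gamma$ is bounded, and $\gamma\ge\lambda_{\min}(\gamma)\,\mathrm{Id}_n$ with $\lambda_{\min}(\gamma)>0$. Equation (2.1) has global solutions and an invariant probability measure $\mu$.
2. *(CG map)* $\xi$ is smooth, its Jacobian $\nabla\xi\in\mathbb R^{k\times n}$ is bounded, and $G:=\nabla\xi\nabla\xi^T$ is uniformly positive definite.

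### 2.1 Preliminaries

We write $|v|_Q^2=v\cdot Qv$ and take divergences of matrices row by row. A function on $\mathbb R^k$ is also regarded as a function on $\mathbb R^n$, by composition with $\xi$. Derivatives in $\mathbb R^k$ are denoted by $\nabla_x$. Set

$$
M=\nabla\xi\,\gamma\,\nabla\xi^T,\qquad A=G^{-1}\nabla\xi,\qquad \Pi=\nabla\xi^TG^{-1}\nabla\xi .
$$

These matrices are bounded and $M$ is uniformly positive definite. Since $A\nabla\xi^T=\mathrm{Id}_k$, the chain rule gives

$$
A\nabla q=\nabla_xq\qquad\text{for functions } q \text{ on }\mathbb R^k. \tag{2.2}
$$

The matrix $\Pi$ is the orthogonal projection onto the normal space of the level set $\Sigma_x=\xi^{-1}(x)$. The tangential gradient is $\nabla_\Sigma=(\mathrm{Id}_n-\Pi)\nabla$, and $d_{\Sigma_x}$ is the intrinsic distance. A probability measure $\zeta$ on $\mathbb R^n$ disintegrates into its marginal $\hat\zeta=\xi_\#\zeta$ and conditional measures $\bar\zeta_x$ on $\Sigma_x$.

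The relative entropy $\mathcal H(\zeta|\nu)$ equals $\int\log\frac{d\zeta}{d\nu}\,d\zeta$ if $\zeta\ll\nu$, and $+\infty$ otherwise. It satisfies the variational formula [DE, Lemma 1.4.3]

$$
\mathcal H(\zeta|\nu)=\sup_{g\text{ bounded Borel}}\Big\{\int g\,d\zeta-\log\int e^g\,d\nu\Big\}. \tag{2.3}
$$

On Euclidean space it suffices to take nonpositive $g\in C_c^\infty$. To see this, subtract a constant from $g$ and approximate it boundedly $(\zeta+\nu)$-almost everywhere.

We use three textbook regularity facts. Let $\mathcal A$ be a diffusion generator on $\mathbb R^d$ with locally Lipschitz coefficients and a uniformly positive definite diffusion matrix.

- **(F1)** A probability measure $\nu$ with $\int\mathcal A\phi\,d\nu=0$ for all $\phi\in C_c^\infty$ has a continuous positive density, which is smooth if the coefficients are [BKRS, Ch. 1].
- **(F2)** If the diffusion does not explode, its semigroup applied to a bounded continuous function is jointly continuous for $s\ge0$, and is a $C^{1,2}$ solution of $\partial_sv=\mathcal Av$ for $s>0$ [LB, Ch. 2].
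- **(F3)** On a ball $U$, the equation $\partial_sv=\mathcal Av$ with zero boundary values and initial datum in $C_c^\infty(U)$ has a solution in $C^{1,2}([0,t]\times\overline U)$ [Fr, Ch. 3].

In particular $\mu$ has a smooth positive density, also written $\mu$.

Finally, let $w$ be bounded and continuous on $[0,t]\times\mathbb R^n$ and $C^{1,2}$ for $s<t$. If $(\partial_s+L)w$ is bounded below by a fixed function in $L^1(\mu)$, then

$$
\int w_t\,d\mu-\int w_0\,d\mu=\int_0^t\!\!\int(\partial_s+L)w\;d\mu\,ds. \tag{2.4}
$$

Indeed, start $Z$ from $\mu$ and take expectations in Itô's formula up to the time $(t-1/r)\wedge\inf\{s:|Z_s|\ge r\}$. Then let $r\to\infty$, using monotone convergence for the positive part of the integrand and dominated convergence for the other terms.

### 2.2 Effective dynamics

The effective coefficients and generator are

$$
F(x)=-\int L\xi\;d\bar\mu_x,\qquad \Gamma(x)=\int M\,d\bar\mu_x,\qquad \bar L=-F\cdot\nabla_x+\Gamma:\nabla_x^2, \tag{2.5}
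$$

where $L\xi=\nabla\xi f+\gamma:\nabla^2\xi$. Like $M$, the matrix $\Gamma$ is bounded and uniformly positive definite. Let $\bar X$ be the diffusion generated by $\bar L$, with semigroup $\bar P_t$ and laws $\eta_t$.

**Assumption 2.2** (Well-posedness). The function $L\xi$ is $\mu$-integrable on $\xi^{-1}(K)$ for each compact $K\subset\mathbb R^k$. The coefficients $F,\Gamma$ are locally Lipschitz, and $\bar X$ does not explode.

This makes precise the standing well-posedness assumption of [HNS, Remark 2.3], which leaves the details open and points to Lipschitz effective coefficients. The first condition says that $F$ is, locally in $x$, the conditional expectation of an integrable function.

### 2.3 Relative entropy estimate

Following [HNS], define $\mathcal F:\mathbb R^n\to\mathbb R^k$ by

$$
\mathcal F_i=L\xi_i-\sum_{j=1}^k(A\nabla M_{ij})_j-\big[(M-\Gamma)(\nabla\cdot A+A\nabla\log\mu)\big]_i . \tag{2.6}
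$$

**Theorem 2.3.** *Let Assumptions 2.1 and 2.2 hold. Suppose that there are constants $\alpha_{\rm TI},\alpha_{\rm LSI}>0$ and $\kappa,\lambda\ge0$ such that the following hold for all $x\in\mathbb R^k$.*

**(R1)** *The measure $\bar\mu_x$ satisfies the Talagrand and Log-Sobolev inequalities. That is, for probability measures $\zeta\ll\bar\mu_x$,*

$$
\frac{\alpha_{\rm TI}}2\,\mathcal W_2^2(\zeta,\bar\mu_x)\le\mathcal H(\zeta|\bar\mu_x)\le\frac1{2\alpha_{\rm LSI}}\int\Big|\nabla_\Sigma\log\frac{d\zeta}{d\bar\mu_x}\Big|^2d\zeta ,
$$

*where $\mathcal W_2$ is the Wasserstein distance for $d_{\Sigma_x}$.*

**(R2)** $|\Gamma^{-1/2}(x)(\mathcal F(z)-\mathcal F(z'))|\le\kappa\,d_{\Sigma_x}(z,z')$ *for all $z,z'\in\Sigma_x$.*

**(R3)** $|\Gamma^{-1/2}(M-\Gamma)G^{-1/2}|\le\lambda$ *on $\Sigma_x$, in operator norm.*

*Choose $a,b>0$ with $\gamma\ge a\Pi+b(\mathrm{Id}_n-\Pi)$, and put*

$$
C=\frac14\Big(\frac{\lambda^2}{a}+\frac{\kappa^2}{b\,\alpha_{\rm TI}\alpha_{\rm LSI}}\Big).
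$$

*Then for every $\eta_0$, every $\rho_0$ with $\mathcal H(\rho_0|\mu)<\infty$, and every $t>0$,*

$$
\mathcal H(\hat\rho_t|\eta_t)\le\mathcal H(\hat\rho_0|\eta_0)+C\big[\mathcal H(\rho_0|\mu)-\mathcal H(\rho_t|\mu)\big]. \tag{2.7}
$$

The proof is in Appendix A. One can always take $a=b=\lambda_{\min}(\gamma)$, which gives

$$
C=\frac{1}{4\lambda_{\min}(\gamma)}\Big(\lambda^2+\frac{\kappa^2}{\alpha_{\rm TI}\alpha_{\rm LSI}}\Big).
$$

This is one quarter of the constant in [HNS, Theorem 2.11]. For coordinate projections it is one eighth of the constant in [HNS, Theorem 2.4].

**Remark 2.4** (Optimality). In example (1.1) we have $\lambda=0$, $\kappa=|\omega|$ and $a=b=\alpha_{\rm TI}=\alpha_{\rm LSI}=1$, so $C=\omega^2/4$. Take $\rho_0=\mathcal N((0,1),\mathrm{Id}_2)$ and $\eta_0=\mathcal N(-\omega/2,1)$. The covariances stay constant, and the means are $e^{-t}(\sin\omega t,\cos\omega t)$ and $-\omega e^{-t}/2$. Hence

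$$
\mathcal H(\hat\rho_t|\eta_t)=\tfrac12e^{-2t}\big(\sin\omega t+\tfrac\omega2\big)^2,\qquad\mathcal H(\rho_t|\mu)=\tfrac12e^{-2t}.
$$

The derivatives at $t=0$ are $\omega^2/4$ and $-1$, so (2.7) fails with any smaller constant.

**Remark 2.5** (Notation in [HNS]). The sum in (2.6) is abbreviated there as $G^{-1}\nabla\xi\,\nabla\cdot M$. The norm in (R2) is printed there as $|v|_{\Gamma^{-1/2}}$ and is used in the proofs as $|\Gamma^{-1/2}v|$. The latter must be the intended meaning. Otherwise, taking $\xi=rx$ in Remark 2.4 would give $\kappa^2=r\omega^2$ with unchanged entropies, and the estimate would fail for small $r>0$.

## 3 Scale separation

Let $\xi(x,y)=x$ and consider, for fixed $\varepsilon>0$,

$$
\begin{aligned}
dX_t&=f_1(X_t,Y_t)\,dt+\sqrt2\,\sigma_1(X_t,Y_t)\,dW_t^1,\\
dY_t&=\varepsilon^{-1}f_2(X_t,Y_t)\,dt+\sqrt{2/\varepsilon}\;\sigma_2(X_t,Y_t)\,dW_t^2 .
\end{aligned}\tag{3.1}
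$$

With $\gamma_i=\sigma_i\sigma_i^T$, formula (2.6) becomes $\mathcal F=f_1-\nabla_x\cdot\gamma_1-(\gamma_1-\Gamma)\nabla_x\log\mu$. The measures, the effective coefficients and the constants in (R1)–(R3) may depend on $\varepsilon$.

**Proposition 3.1.** *If (3.1) satisfies the hypotheses of Theorem 2.3, then (2.7) holds with*

$$
C=\frac14\Big(\frac{\lambda^2}{\lambda_{\min}(\gamma_1)}+\varepsilon\,\frac{\kappa^2}{\alpha_{\rm TI}\alpha_{\rm LSI}\,\lambda_{\min}(\gamma_2)}\Big).
$$

*Proof.* Here $\gamma=\operatorname{diag}(\gamma_1,\gamma_2/\varepsilon)$ and $\Pi=\operatorname{diag}(\mathrm{Id},0)$. Take $a=\lambda_{\min}(\gamma_1)$ and $b=\lambda_{\min}(\gamma_2)/\varepsilon$. ∎

This is [HNS, Proposition 3.2], again with the extra factor $1/4$.

## 4 Discussion

*Role of the hypotheses.* Conditions (R1)–(R3) serve only to prove the static inequality (A.1) below, which generalises (1.2). Under Assumptions 2.1 and 2.2, any other proof of (A.1) gives (2.7) with the same constant.

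*Role of reversibility.* The passage from (A.1) to (2.7) uses only the invariance of $\mu$, through (2.4). This explains why the reversible constant of [DLPSS] persists without detailed balance.

## Appendix A. Proof of Theorem 2.3

For $p\in C_c^1(\mathbb R^k;\mathbb R^k)$ define

$$
Rp=(L\xi+F)\cdot p+(M-\Gamma):\nabla_xp .
$$

By Assumption 2.2 and (2.5), $Rp\in L^1(\mu)$ and $\int Rp\,d\mu=0$. For a $C^2$ function $\phi$ on $\mathbb R^k$ with compactly supported gradient, the chain rule gives $L\phi-\bar L\phi=R\nabla_x\phi$.

**Step 1. A static inequality.** We show that for every such $p$ and every bounded $h\in C^1(\mathbb R^n)$,

$$
\int Rp\;e^h\,d\mu\le\int\big(|p|_\Gamma^2+C|\nabla h|_\gamma^2\big)\,e^h\,d\mu. \tag{A.1}
$$

We may assume that $\nabla h\in L^2(\mu)$ and that $\nu=e^h\mu$ is a probability measure. Here and below we take $C>0$. If $C=0$, run the proof with any positive constant and let it tend to zero at the end.

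Put $J=A^T(M-\Gamma)p$ and $\mathcal G=\mathcal F+F+\nabla_x\cdot\Gamma$. The field $J$ is bounded and locally Lipschitz. The product rule, together with (2.2) and (2.6), gives almost everywhere

$$
\mu^{-1}\nabla\cdot(\mu J)=(M-\Gamma):\nabla_xp+p\cdot(L\xi-\mathcal F-\nabla_x\cdot\Gamma)=Rp-p\cdot\mathcal G. \tag{A.2}
$$

By Lemma B.1, $p\cdot\mathcal G\in L^1(\mu)$. Integrate (A.2) against $\chi(\cdot/r)\,d\nu$, where $\chi\in C_c^\infty(\mathbb R^n)$ equals $1$ near the origin. Integrating by parts and letting $r\to\infty$, we obtain

$$
\int Rp\,d\nu=\int p\cdot\mathcal G\,d\nu-\int J\cdot\nabla h\,d\nu. \tag{A.3}
$$

For $h=0$ this says that $\int p\cdot\mathcal G\,d\mu=0$ for every $p$. Hence $\int\mathcal G\,d\bar\mu_x=0$ for almost every $x$. Since $\mathcal G-\mathcal F$ is constant on $\Sigma_x$, it follows that

$$
\int\mathcal G\,d\bar\nu_x=\int\mathcal F\,d\bar\nu_x-\int\mathcal F\,d\bar\mu_x .
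$$

Integrate (R2) against couplings of $\bar\nu_x$ and $\bar\mu_x$, and then apply (R1) to $\bar\nu_x\propto e^h\bar\mu_x$. This gives

$$
\Big|\Gamma^{-1/2}(x)\int\mathcal G\,d\bar\nu_x\Big|^2\le\kappa^2\,\mathcal W_2^2(\bar\nu_x,\bar\mu_x)\le\frac{\kappa^2}{\alpha_{\rm TI}\alpha_{\rm LSI}}\int|\nabla_\Sigma h|^2\,d\bar\nu_x. \tag{A.4}
$$

For the last term of (A.3), note that $|G^{-1/2}\nabla\xi\nabla h|=|\Pi\nabla h|$. Thus (R3) gives $|J\cdot\nabla h|\le\lambda\,|p|_\Gamma\,|\Pi\nabla h|$. With norms taken in $L^2(\nu)$, two applications of Cauchy–Schwarz now yield

$$
\int Rp\,d\nu\le\|\Gamma^{1/2}p\|\Big(\lambda\|\Pi\nabla h\|+\frac{\kappa\,\|\nabla_\Sigma h\|}{\sqrt{\alpha_{\rm TI}\alpha_{\rm LSI}}}\Big)\le2\sqrt C\,\|\Gamma^{1/2}p\|\,\|\gamma^{1/2}\nabla h\| .
$$

The second inequality uses $a|\Pi\nabla h|^2+b|\nabla_\Sigma h|^2\le|\nabla h|_\gamma^2$. Young's inequality gives (A.1).

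**Step 2. A monotone integral.** Fix $t>0$. Call $\phi\in C^{1,2}([0,t]\times\mathbb R^k)$ *admissible* if it is constant outside $[0,t]\times K$ for some compact $K$, and

$$
e^{-\phi}(\partial_s+\bar L)e^{\phi}=(\partial_s+\bar L)\phi+|\nabla_x\phi|_\Gamma^2\le0 .
$$

For such $\phi$ put $V=(\partial_s+L)\phi$. Then

$$
V\le R\nabla_x\phi-|\nabla_x\phi|_\Gamma^2 ,
$$

and $|V|$ is bounded by a multiple of $(1+|L\xi|)\mathbf 1_{\xi^{-1}(K)}\in L^1(\mu)$.

Given $\psi\in C_c^\infty(\mathbb R^n)$, define the bounded function

$$
h_s=P_{t-s}\big(\psi+\phi_t/C\big)-\phi_s/C,\qquad 0\le s\le t. \tag{A.5}
$$

Then $h_t=\psi$, and $(\partial_s+L)h=-V/C$ by (F2). Apply (2.4) to $w=e^h$, and then (A.1) with $p=\nabla_x\phi_s$:

$$
\int e^{\psi}d\mu-\int e^{h_0}d\mu=\int_0^t\!\!\int\big(|\nabla h_s|_\gamma^2-V_s/C\big)\,e^{h_s}\,d\mu\,ds\ \ge\ 0. \tag{A.6}
$$

**Step 3. Duality.** By (A.5), the variational formula (2.3) and (A.6), in this order,

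$$
\begin{aligned}
\int\phi_t\,d\hat\rho_t+C\int\psi\,d\rho_t
&=\int\phi_0\,d\hat\rho_0+C\int h_0\,d\rho_0\\
&\le\mathcal H(\hat\rho_0|\eta_0)+\log\int e^{\phi_0}d\eta_0+C\,\mathcal H(\rho_0|\mu)+C\log\int e^{\psi}d\mu .
\end{aligned}
$$

Let $g\in C_c^\infty(\mathbb R^k)$ be nonpositive. Lemma B.2, which localises $\log\bar P_{t-s}e^g$, provides uniformly bounded admissible functions with $\phi_t\to g$ and $e^{\phi_0}\to\bar P_te^g$. Since $\int\bar P_te^g\,d\eta_0=\int e^g\,d\eta_t$, dominated convergence gives

$$
\Big[\int g\,d\hat\rho_t-\log\int e^g d\eta_t\Big]+C\Big[\int\psi\,d\rho_t-\log\int e^\psi d\mu\Big]\le\mathcal H(\hat\rho_0|\eta_0)+C\,\mathcal H(\rho_0|\mu).
$$

Taking the suprema over $g$ and $\psi$ proves (2.7). ∎

## Appendix B. Proof of auxiliary results

**Lemma B.1.** *The function $\mathcal G$ is $\mu$-integrable on $\xi^{-1}(K)$ for every compact $K\subset\mathbb R^k$.*

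*Proof.* A Log-Sobolev inequality with constant $\alpha$ implies that an $\ell$-Lipschitz function is square integrable with variance at most $\ell^2/\alpha$ [BGL2, Chs. 4–5]. By (R2), $\mathcal G$ is Lipschitz on the level sets, uniformly in $x$. Therefore $m(x)=\int\mathcal G\,d\bar\mu_x$ exists for almost every $x$, and $\mathcal G-m\circ\xi\in L^2(\mu)$. It remains to show that $m\in L^1(K,\hat\mu)$.

Since $\mathcal G$ is locally bounded and $\mu$ is continuous and positive, $m\circ\xi$ is locally Lebesgue integrable. The submersion $\xi$ is onto, because for each $v\in\mathbb R^k$ it moves with velocity $v$ along the flow of the bounded field $A^Tv$. Fubini's theorem in local coordinates then gives $m\in L^1_{\rm loc}(\mathbb R^k)$.

Finally, (2.5) and (2.4) give $\int\bar L\phi\,d\hat\mu=\int L\phi\,d\mu=0$ for $\phi\in C_c^\infty(\mathbb R^k)$. By (F1), $\hat\mu$ has a locally bounded density, which proves the claim. ∎

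**Lemma B.2.** *For nonpositive $g\in C_c^\infty(\mathbb R^k)$ there are uniformly bounded admissible functions $\phi^j$ with $\phi_t^j\to g$ and $e^{\phi_0^j}\to\bar P_te^g$ pointwise.*

*Proof.* Let $U_j$ be the ball of radius $j$ about the origin, with $j\ge2$ so large that $\operatorname{supp}g\subset U_j$. By (F3), there is $v^j\in C^{1,2}([0,t]\times\overline{U_j})$ with

$$
(\partial_s+\bar L)v^j=0,\qquad v_t^j=e^g,\qquad v^j=1\ \text{ on }\partial U_j .
$$

If $\tau_j$ is the exit time from $U_j$, Itô's formula gives $v_s^j(x)=\mathbb E_x\exp g(\bar X_{(t-s)\wedge\tau_j})$. Hence $\min e^g\le v^j\le1$, and $v_0^j\to\bar P_te^g$ by non-explosion.

Choose a smooth concave function $\beta_j$ on $(0,1]$ that is the identity on $(0,1-1/j]$ and is constant near $1$. Then $|\beta_j(r)-r|\le1/j$, and

$$
(\partial_s+\bar L)\beta_j(v^j)=\beta_j''(v^j)\,|\nabla_xv^j|_\Gamma^2\le0 .
$$

The function $\phi^j=\log\beta_j(v^j)$ is constant near $[0,t]\times\partial U_j$. Extended by this constant, it has all the stated properties. ∎
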